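\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\scp}[1]{\langle#1\rangle}
\newcommand{\nm}[1]{\Vert#1\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ux}{\boldsymbol{\xi}}
\newcommand{\uxs}{\boldsymbol{\xi}^{\ast}}
\newcommand{\uz}{\boldsymbol{\zeta}}
\newcommand{\ue}{\boldsymbol{\eta}}
\newcommand{\om}{\omega}
\newcommand{\wo}{\widehat{\omega}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\PP}{\mathbf{P}}

\begin{document}

\title[Best approximations for a linear form by counting]
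{Elementary proofs of the metrical theorems on best approximations
for a linear form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schleischitz found the Hausdorff and packing dimension of the set of linear
forms in $n$ variables whose large best approximations span only three
dimensions. He also bounded the dimensions of the subset where they alternate
between two coordinate planes. Both proofs depend on the variational principle
in the parametric geometry of numbers. We prove both theorems directly, by
counting fractions, and rational points and lines in the plane. Only classical
facts are quoted. The simpler argument is also sharper: for every $n\ge2$ the
subset has Hausdorff dimension exactly $n-2+2/n$ and packing dimension exactly
$n-1$.
\end{abstract}

\maketitle

{\footnotesize
\noindent{\em Keywords}: best approximation, Hausdorff dimension, packing
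dimension, mass distribution\\
Math Subject Classification 2020: 11J13, 11K55\par}

\section{Best approximations in three-dimensional sublattices}

Let $n\ge2$ and $\ux\in\R^n$, and put $\uxs=(\ux,1)$. Deleting the last
coordinate of a vector $\bb$ gives a vector denoted by $\hat\bb$. Distances and
balls refer to the maximum norm $\nm{\cdot}$. Suppose that $\ux$ is totally
irrational, that is, $\bb\cdot\uxs\neq0$ for all non-zero $\bb\in\Z^{n+1}$. An
integer vector $\qq$ is a best approximation if it minimizes $|\bb\cdot\uxs|$
among the integer vectors with $0<\nm{\hat\bb}\le\nm{\hat\qq}$. Best
approximations are primitive. Up to sign they form a sequence $(\qq_j)$ along
which $X_j=\nm{\hat\qq_j}$ increases and $L_j=|\qq_j\cdot\uxs|$ decreases.
Dirichlet's Theorem says that
\begin{equation}\label{eq:dir}
L_j\le X_{j+1}^{-n},
\end{equation}
and the uniform and ordinary exponents of $\ux$ are
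\[
\wo(\ux)=\liminf_{j\to\infty}\frac{\log(1/L_j)}{\log X_{j+1}},\qquad
\om(\ux)=\limsup_{j\to\infty}\frac{\log(1/L_j)}{\log X_j}.
\]
No tail of $(\qq_j)$ fits into a two-dimensional lattice, see
\cite[Theorem~7]{ngm}. Moshchevitin \cite{mosh} discovered that three
dimensions can suffice, however large $n$ is.

\begin{definition}
The set $\Gamma_n$ consists of the totally irrational $\ux\in\R^n$ for which a
tail of $(\qq_j)$ lies in a three-dimensional sublattice of $\Z^{n+1}$.
\end{definition}

Its size is given by the first of the two principal theorems of Schleischitz
\cite{S}. All our references to that work are to the arXiv version.

\begin{theorem}[{Schleischitz \cite[Theorem~1.2]{S}}]\label{G}
We have
\[
\dim_H(\Gamma_3)=\frac{17-\sqrt{13}}{8},\qquad
\dim_H(\Gamma_n)=n-2+\frac2n\quad(n\ge4),
\]
and $\dim_P(\Gamma_n)=n-1$ for $n\ge3$.
\end{theorem}

In \cite{S} this is reduced to the dimensions of the set of totally irrational
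pairs with $\wo\ge n$. These are then taken from the work of Das, Fishman,
Simmons and Urba\'nski \cite{dfsu} on the variational principle. For $n\ge4$ the
Hausdorff dimension of that planar set also follows from results of Baker
\cite{baker} and of Bugeaud, Cheung and Chevallier \cite{bcc}. Our proof in
\S~\ref{sG} uses none of these results.

\section{On best approximations in two planes}

\subsection{Main result}
The central question of \cite{S} is whether finitely many two-dimensional
lattices can contain a tail of $(\qq_j)$, and for how many $\ux$ this happens.
Write $\ee_1,\ldots,\ee_{n+1}$ for the standard basis and put
$\mathcal H_i=\scp{\ee_i,\ee_{n+1}}_{\Z}$.

\begin{definition}
The set $\Theta^n$ consists of the totally irrational $\ux\in\R^n$ whose best
approximations lie alternately in $\mathcal H_1$ and $\mathcal H_2$ from some
index on. For $w\in[n,\infty]$, the subset where $\wo(\ux)=w$ and $\om(\ux)=w^2$
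is denoted by $\Theta_n(w)$.
\end{definition}

These are the sets of \cite{S}, because the further conditions listed there are
automatic. Indeed, the tail lies in
$\mathcal H_1\cup\mathcal H_2\subseteq\scp{\ee_1,\ee_2,\ee_{n+1}}_{\Z}$, so that
$\Theta^n\subseteq\Gamma_n$. Three consecutive vectors of the tail are
independent, since the outer two span one coordinate plane and the middle one is
not in it.

\begin{theorem}\label{H}
Let $n\ge2$ and $w\in[n,\infty]$. Then $\Theta_n(w)$ is not empty and
\begin{equation}\label{eq:H1}
\dim_H(\Theta_n(w))\ge n-2+\frac{w+1}{w^2+1},
\end{equation}
where the fraction is $0$ for $w=\infty$. Furthermore
\begin{equation}\label{eq:H2}
\dim_H(\Theta^n)=n-2+\frac2n,\qquad \dim_P(\Theta^n)=n-1.
\end{equation}
\end{theorem}

This contains all of \cite[Theorem~2.1]{S}. That theorem has numerator $1$ in
place of $w+1$ in \eqref{eq:H1}. It places $\dim_H(\Theta^n)$ strictly above
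$n-2+1/(n^2+1)$, and bounds it from above by $7/5$ for $n=2$ and by the values in
Theorem~\ref{G} for $n\ge3$. It gives the packing dimension for $n\ge3$, and the
lower bound $1$ for $n=2$.

Theorem~\ref{H} also proves \cite[Conjecture~1]{S}, which asks for numerator $2$
in the two Hausdorff lower bounds. It answers \cite[Problem~2]{S} as well: among
$n\ge3$, we have $\dim_H(\Gamma_n)>\dim_H(\Theta^n)$ only for $n=3$.

\subsection{On the method and earlier work}
The proof of \cite[Theorem~2.1]{S} goes through three constructions. It invokes
the variational principle, Minkowski's second theorem, dimension formulas of Sun
and Jarn\'ik, the fiber inequalities of Marstrand and Tricot, a lifting theorem
of Moshchevitin, and Theorem~\ref{G}. Here one count of triples of fractions
gives both upper bounds (\S~\ref{sU}), and one construction gives all lower
bounds (\S~\ref{sL}). The point is to measure the pair $(\xi_1,\xi_2)$ itself,
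where \cite{S} projects to $\xi_1$. We obtain the pair as the limit of a random
walk whose steps are spread evenly along lines, and the law of such a limit is
easy to estimate. This proof does not use \S~\ref{sG}.

Several ideas are borrowed. Building a singular vector by passing from one
rational line to the next goes back to Khintchine \cite{khint}. Alternating
fractions with coprime neighbouring denominators are taken from \cite{S}, and so
is the change of coordinates in \S~\ref{red}. The Borel--Cantelli step in
Lemma~\ref{lift} is the argument behind \cite[Theorem~12]{ngm}, see also
\cite{gm}. The subsequence in Lemma~\ref{chain} is a classical device \cite{ds},
and chains of rational points and lines were used by Laurent \cite{laurent}.
Coverings along such subsequences occur in \cite{cheung,bcc}, and \cite{bcc}
constructs a Cantor set related to the one in \S~\ref{low3}. For the sharp upper
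bound on $\dim_H(\Gamma_3)$ and the upper bound on $\dim_P(\Gamma_n)$, we know of
no earlier proof without the variational principle.

\section{Preliminary results}

\subsection{Facts on dimension}
We use the following textbook facts, see \cite{fal1} and
\cite[Chapter~2]{fal2}.
\begin{itemize}
\item[(D1)] Both $\dim_H$ and $\dim_P$ are countably stable and invariant under
diffeomorphisms. Both satisfy $\dim(E\times\R^m)\le\dim(E)+m$.
\item[(D2)] If $E$ can be covered by $r^{-1-o(1)}$ balls of radius $r$ as
$r\to0$, then $\dim_P(E)\le1$.
\item[(D3)] Let the Borel set $E$ have full measure for a probability measure.
If all balls of radius $r$ have measure at most $r^{t-o(1)}$ as $r\to0$, then
$\dim_H(E)\ge t$. If this holds along some sequence $r\to0$, then
$\dim_P(E)\ge t$.
\end{itemize}
The sets $\Gamma_n,\Theta^n,\Theta_n(w)$ are Borel, as each $\pm\qq_j$ is locally
constant on the set of totally irrational vectors.

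\subsection{From two variables to $n$ variables}
We identify $\Z^3$ with $\scp{\ee_1,\ee_2,\ee_{n+1}}_{\Z}$. For $n=2$ the vector
$\ue$ below is simply absent.

\begin{lemma}\label{lift}
Let $\zz\in\R^2$. Let $\vv_j\in\Z^3$ have strictly increasing norms
$X_j=\nm{\hat\vv_j}$, with any three consecutive $\vv_j$ linearly independent.
Suppose that $|\vv_j\cdot\zz^\ast|\le\lambda_j$, where $\lambda_j$ decreases and
$\sum X_{j+1}^n\lambda_j<\infty$. Then for almost all $\ue\in[0,1]^{n-2}$ the
vector $\ux=(\zz,\ue)$ lies in $\Gamma_n$, and for large $j$ every solution
$\bb\in\Z^{n+1}$ of
\begin{equation}\label{eq:small}
\nm{\hat\bb}\le X_{j+1},\qquad |\bb\cdot\uxs|\le\lambda_j
\end{equation}
lies in $\scp{\vv_j,\vv_{j+1}}_{\R}$.
\end{lemma}

\begin{proof}
Choose $\ue$ uniformly at random. If $(b_3,\ldots,b_n)\ne0$, then
$\hat\bb\cdot\ux$ is uniformly distributed modulo $1$. So \eqref{eq:small} has a
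solution outside $\Z^3$ with probability at most $2\lambda_j(2X_{j+1}+1)^n$. By
the Borel--Cantelli Lemma, almost surely all solutions lie in $\Z^3$ once $j$ is
large.

For such a solution, take the matrix with rows $\bb,\vv_j,\vv_{j+1}$. Replacing
its last column by the products of the rows with $\zz^\ast$ does not change the
determinant. Thus $|\det(\bb,\vv_j,\vv_{j+1})|\le6X_{j+1}^2\lambda_j<1$ for large
$j$. The determinant is an integer, so it vanishes and
$\bb\in\scp{\vv_j,\vv_{j+1}}_{\R}$.

An integer vector with $\bb\cdot\uxs=0$ solves \eqref{eq:small} for all large
$j$. It then lies in
$\scp{\vv_{j-1},\vv_j}_{\R}\cap\scp{\vv_j,\vv_{j+1}}_{\R}=\scp{\vv_j}_{\R}$ for
all large $j$, and must be zero. So $\ux$ is totally irrational. Finally, a best
approximation with norm in $[X_j,X_{j+1})$ is at least as good as $\vv_j$, and
so solves \eqref{eq:small}. Hence $\ux\in\Gamma_n$.
\end{proof}

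\subsection{Counting coprime pairs}

\begin{lemma}\label{cop}
Let $h,h',m$ be positive integers with $\gcd(h,m)=1$, and let $B\ge1$ and
$A\ge2Bm$ be real. Then $\gg AB/\log A$ integer pairs
$(a,b)\in[A,2A)\times[B,2B)$ satisfy
\[
\gcd(a,b)=\gcd(ah+bh',m)=1 .
\]
\end{lemma}

\begin{proof}
Fix one of the $\gg B$ values of $b$. The conditions exclude exactly one residue
class of $a$ modulo each prime dividing $bm$, namely the class $0$ if the prime
divides $b$. So among any $bm$ consecutive integers $a$, the proportion allowed
is $\prod_{p\mid bm}(1-1/p)$. If there are $\nu$ such primes, this is at least
$\frac12\cdot\frac23\cdots\frac{\nu}{\nu+1}=\frac1{\nu+1}$. Since $bm\le A$ and
$\nu\le\log_2A$, we get $\gg A/\log A$ values of $a$.
\end{proof}

\section{Proof of Theorem~\ref{H}: Upper bounds}\label{sU}

Let $\ux\in\Theta^n$, with alternation from the index $j_0$ on. For $j\ge j_0$
write $\pm\qq_j=X_j\ee_{i(j)}-p_j\ee_{n+1}$, where $i(j)\in\{1,2\}$ alternates.
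The fraction $f_j=p_j/X_j$ is reduced, and \eqref{eq:dir} gives
\begin{equation}\label{eq:fj}
|\xi_{i(j)}-f_j|\le\rho_j:=X_j^{-1}X_{j+1}^{-n}.
\end{equation}
Therefore $1/(X_jX_{j+2})\le|f_j-f_{j+2}|\le2\rho_j$, which means that
$X_{j+2}\ge X_{j+1}^n/2$.

Fix a unit square and $c>0$. Let $E$ be the set of pairs $(\xi_1,\xi_2)$ in this
square that come from some $\ux\in\Theta^n$ with $\rho_{j_0+1}>c$. By (D1) it is
enough to prove $\dim_H(E)\le2/n$ and $\dim_P(E)\le1$.

Consider the triples $(f_{j-1},f_j,f_{j+1})$, $j>j_0$, whose denominators round
down to given powers of two $A\le B\le C$. They exist only if $C\gg B^n$. There
are $O(A^2)$ possibilities for $f_{j-1}$ and $O(B^2)$ for $f_j$. The candidates
for $f_{j+1}$ lie within $2A^{-1}B^{-n}$ of $f_{j-1}$ and are $\gg C^{-2}$ apart.
As $C^2\gg AB^n$, there are $O(C^2A^{-1}B^{-n})$ of them. So the number of
triples is
\begin{equation}\label{eq:triples}
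O(AB^{2-n}C^2).
\end{equation}

By \eqref{eq:fj}, a triple confines $(\xi_1,\xi_2)$ to a ball of radius
$B^{-1}C^{-n}$. Let $s>2/n$, so that $n+s>3$. For given $A,B,C$ the $s$-th powers
of the radii add up to
\[
\ll AB^{2-n-s}C^{2-ns}\le C^{2-ns}.
\]
This is summable over all powers of two $A\le B\le C$, and each point of $E$ is
covered with arbitrarily large $C$. Hence $\dim_H(E)\le2/n$.

Now let $0<r<c$. For each point of $E$ choose $j>j_0$ with
$\rho_{j+1}\le r<\rho_j$. Its triple confines the point to a rectangle with sides
$2B^{-1}C^{-n}$ and $2r$, which is covered by $O(B^{-1}C^{-n}/r)$ balls of radius
$r$. By \eqref{eq:triples}, for given $A,B,C$ we need
\[
\ll AB^{1-n}C^{2-n}/r\le1/r
\]
balls. Since $C\le1/r$, only $O(\log^3(1/r))$ choices of $A,B,C$ occur. Now (D2)
gives $\dim_P(E)\le1$.

\section{Proof of Theorem~\ref{H}: Lower bounds}\label{sL}

\subsection{Parameters}\label{par}
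For $n\le w\le\tau<\infty$ put
\[
Q_j=\exp(j\tau^j),\qquad \epsilon_j=Q_{j+2}^{-w/\tau},\qquad
\rho_j=\epsilon_j/Q_j .
\]
Then $Q_{j+1}^n\epsilon_j\le\exp(-w\tau^{j+1})$. We also allow $w=\tau=\infty$,
and then take $Q_j=\exp(j!)$ and $\epsilon_j=1/Q_{j+2}$ instead. In both cases
\begin{equation}\label{eq:par}
\epsilon_jQ_{j+2}\ge1,\qquad \sum_j Q_{j+1}^n\epsilon_j<\infty,\qquad
\frac{\log Q_{j+1}}{\log Q_j}\to\tau,\qquad
\frac{\log(1/\epsilon_j)}{\log Q_{j+1}}\to w .
\end{equation}
Our sequences start at a sufficiently large index $j_0$. The implied constants in
the constructions depend neither on $j_0$ nor on the choices made.

\subsection{The construction}\label{con}
We choose reduced fractions $f_j=p_j/X_j$ with
\begin{equation}\label{eq:inv}
Q_j\le X_j\le3Q_j,\qquad \gcd(X_j,X_{j+1})=1 .
\end{equation}
The first two have numerator $1$. Their denominators are $\lceil Q_{j_0}\rceil$
and the least integer $\ge Q_{j_0+1}$ coprime to it. Given $f_j$ and $f_{j+1}$,
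fix integers $p',X'$ with $p'X_j-p_jX'=1$ and $0<X'\le X_j$. Apply
Lemma~\ref{cop} with
\[
h=X_j,\quad h'=X',\quad m=X_{j+1},\quad A=Q_{j+2}/X_j,\quad B=\epsilon_jQ_{j+2}.
\]
The conditions $B\ge1$ and $A\ge2Bm$ hold by \eqref{eq:par}. For any of the pairs
$(a,b)$ it provides, set
\[
p_{j+2}=ap_j+bp',\qquad X_{j+2}=aX_j+bX' .
\]
Different pairs give different reduced fractions. Each satisfies \eqref{eq:inv},
because $b\le A$, and
\begin{equation}\label{eq:step}
f_{j+2}-f_j=\frac{b}{X_jX_{j+2}}\asymp\rho_j .
\end{equation}

Let $i(j)\in\{1,2\}$ have the parity of $j$. Let $\zz_j\in\R^2$ be the point with
$f_j$ in position $i(j)$ and $f_{j+1}$ in position $i(j+1)$. Put
$\zz=\lim\zz_j$ and $\vv_j=X_j\ee_{i(j)}-p_j\ee_{n+1}$. From \eqref{eq:step} and
$\rho_{j+1}=o(\rho_j)$ we get $|\vv_j\cdot\zz^\ast|\asymp\epsilon_j$. So
Lemma~\ref{lift} applies, with $\lambda_j$ a constant multiple of $\epsilon_j$.
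Let $\ux=(\zz,\ue)$ satisfy its conclusion.

Suppose that $j$ is large and that an integer vector $\bb$ has
$0<\nm{\hat\bb}<X_{j+1}$ and $|\bb\cdot\uxs|\le|\vv_j\cdot\uxs|$. Then
$\bb\in\scp{\vv_j,\vv_{j+1}}_{\R}$, whence
\[
b_{i(j)}f_j+b_{i(j+1)}f_{j+1}=-b_{n+1}\in\Z .
\]
The two denominators are coprime, so $X_{j+1}$ divides $b_{i(j+1)}$, which forces
$b_{i(j+1)}=0$. Thus $\bb$ is an integer multiple of $\vv_j$, and so
$\bb=\pm\vv_j$. It follows that the large best approximations of $\ux$ are
exactly the $\pm\vv_j$. By \eqref{eq:par}, for every outcome of the construction
and almost every $\ue$,
\begin{equation}\label{eq:in}
\ux\in\Theta^n,\qquad \wo(\ux)=w,\qquad \om(\ux)=w\tau .
\end{equation}
This already proves the claims on $\Theta_n(\infty)$. From now on $\tau<\infty$.

\subsection{The mass of a ball}
We have $\rho_j=Q_j^{-\alpha+o(1)}$ with $\alpha=w\tau+1$. The next lemma allows
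a choice of direction at each step, which is needed only in \S~\ref{low3}.

\begin{lemma}\label{mass}
Let $\beta>\alpha$ and $\gamma\ge0$, and let $\delta_j=Q_j^{-\beta+o(1)}$ satisfy
$\rho_{j+1}=o(\delta_j)$. Consider a random walk $(\zz_j)_{j\ge j_0}$ in $\R^2$
with fixed starting point. Assume the following, uniformly in
$\zz_{j_0},\ldots,\zz_j$.
\begin{itemize}
\item[(a)] To obtain $\zz_{j+1}$, one picks uniformly from a finite set of at
least $Q_j^{\gamma-o(1)}$ lines through $\zz_j$, and then uniformly from a finite
set of at least $Q_j^{\beta-\alpha-o(1)}$ points on the chosen line.
\item[(b)] The candidates for $\zz_{j+1}$, on all these lines together, are at
distance $\asymp\rho_j$ from $\zz_j$ and at distance $\gg\delta_j$ from each
other.
\end{itemize}
Let $E\subseteq\R^n$ be a Borel set which, for each walk, contains
$(\lim\zz_j,\ue)$ for almost all $\ue\in[0,1]^{n-2}$. Then
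\[
\dim_H(E)\ge n-2+s,\quad
s=\min\Big\{1,\frac{\beta-\alpha+\gamma}{(\tau-1)\alpha}\Big\},
\qquad\text{and}\qquad \dim_P(E)\ge n-1-\frac\alpha\beta .
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $\zz=\lim\zz_j$. Since
$\prod_{i<j}Q_i=Q_j^{1/(\tau-1)+o(1)}$, each initial path
$\zz_{j_0},\ldots,\zz_j$ has probability at most
\[
Q_j^{-(\beta-\alpha+\gamma)/(\tau-1)+o(1)}\le\rho_j^s\,Q_j^{o(1)} .
\]
We have $\nm{\zz-\zz_{j+1}}\ll\rho_{j+1}=o(\delta_j)$. So there is $c>0$ such
that two walks which first differ at $\zz_{j+1}$ have limits more than
$2c\delta_j$ apart.

Let $D$ be a ball of radius $r$, where $c\delta_j\le r<c\delta_{j-1}$. All walks
with limit in $D$ agree up to $\zz_j$. Whichever line is picked next, only
$O(r/\delta_j)$ of its candidates can lead into $D$. They make up a proportion of
at most $(r/\rho_j)Q_j^{o(1)}$. As $s\le1$ and $\log Q_j\ll\log(1/r)$, we obtain
\[
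\mu(D)\le\rho_j^s\min\{1,r/\rho_j\}\,Q_j^{o(1)}\le r^{s-o(1)} .
\]
For $r=c\delta_j$ the first inequality also gives
$\mu(D)\le r^{1-\alpha/\beta-o(1)}$. By Fubini's Theorem, $E$ has full measure
for the product of $\mu$ and Lebesgue measure on $[0,1]^{n-2}$. Apply (D3) to
this product.
\end{proof}

\subsection{Conclusion}
In \S~\ref{con}, choose each pair $(a,b)$ uniformly at random. The step from
$\zz_j$ to $\zz_{j+1}$ replaces $f_j$ by $f_{j+2}$, so it runs along a single
line. The candidates are $\gg\delta_j:=Q_{j+2}^{-2}$ apart. Their number is
$\gg AB/\log A$, where $AB\asymp\rho_j/\delta_j$. Also
$\rho_{j+1}=o(\delta_j)$ by \eqref{eq:par}. Together with \eqref{eq:step}, this
shows that Lemma~\ref{mass} applies with $\beta=2\tau^2$ and $\gamma=0$, so that
\[
s=\min\Big\{1,\frac{2\tau^2-w\tau-1}{(\tau-1)(w\tau+1)}\Big\},\qquad
\frac\alpha\beta=\frac{w\tau+1}{2\tau^2}.
\]
For $\tau=w$ we may take $E=\Theta_n(w)$ by \eqref{eq:in}. Then
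$s=(w+1)/(w^2+1)$, which is \eqref{eq:H1}. For $w=n$ and any $\tau\ge n$ we may
take $E=\Theta^n$. As $\tau\to\infty$ we have $s\to2/n$ and $\alpha/\beta\to0$,
which gives the lower bounds in \eqref{eq:H2}. Theorem~\ref{H} is proved.

\section{Proof of Theorem~\ref{G}}\label{sG}

\subsection{Rational points and lines}
For $\zz\in\mathbb Q^2$ let $H(\zz)$ be the least common denominator of its
coordinates, so that $\PP(\zz)=H(\zz)\zz^\ast$ is primitive. We view a primitive
$\vv\in\Z^3$ with $\hat\vv\ne0$ as the line $\{\yy:\vv\cdot\yy^\ast=0\}$, and
call $\nm{\hat\vv}$ its height. Recall that the integer vectors orthogonal to a
primitive vector form a lattice of rank two, and that the cross product of a
basis of this lattice is that vector up to sign.

If two distinct rational points $\zz,\zz'$ lie on $\vv$, then
$\PP(\zz)\times\PP(\zz')=b\vv$ for an integer $b\ne0$. The first two coordinates
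show that
\begin{equation}\label{eq:pts}
\nm{\zz-\zz'}=\frac{|b|\,\nm{\hat\vv}}{H(\zz)H(\zz')} .
\end{equation}
If two distinct lines $\vv,\vv'$ pass through $\zz$, then $\vv\times\vv'$ is a
non-zero integer multiple of $\PP(\zz)$. The last coordinate shows that
\begin{equation}\label{eq:lines}
H(\zz)\le|\det(\hat\vv,\hat\vv')|\le2\nm{\hat\vv}\nm{\hat\vv'} .
\end{equation}
In particular the lines meet at an angle
$\gg H(\zz)/(\nm{\hat\vv}\nm{\hat\vv'})$.

\subsection{Proof of lower bounds}\label{low3}
As $\Theta^n\subseteq\Gamma_n$, Theorem~\ref{H} gives all lower bounds except the
one for $\dim_H(\Gamma_3)$. For this we let the walk use lines of any direction.
Take the parameters of \S~\ref{par} with $n=w=3$ and $\tau=4+\sqrt{13}$. We
choose lines $\vv_j$ of height $X_j$ and rational points $\zz_j$ on $\vv_j$ with
denominator $H_j$, such that
\begin{equation}\label{eq:inv2}
Q_j\le X_j\le4Q_j,\qquad Q_jQ_{j+1}\le H_j\le3Q_jQ_{j+1}.
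\end{equation}
Start with $\vv_{j_0},\zz_{j_0}$ from \S~\ref{con}, and suppose that
$\vv_j,\zz_j$ are given.

\emph{The next line.} Complete $\vv_j$ to a basis $\vv_j,\uu$ of the lattice
orthogonal to $\PP(\zz_j)$. Then $|\det(\hat\vv_j,\hat\uu)|=H_j$, so the function
$t\mapsto\nm{\hat\uu+t\hat\vv_j}$ on $\R$ has minimum at most
$H_j/X_j\le3Q_{j+1}$. It is unbounded and has Lipschitz constant $X_j$. Hence its
value lies in $[3Q_{j+1},4Q_{j+1}]$ for $\gg Q_{j+1}/Q_j$ integers $t$. Pick one
of them uniformly and put $\vv_{j+1}=\uu+t\vv_j$.

\emph{The next point.} Complete $\PP(\zz_j)$ to a basis $\PP(\zz_j),\PP'$ of the
lattice orthogonal to $\vv_{j+1}$, with the last coordinate of $\PP'$ in
$(0,H_j]$. By \eqref{eq:par} we may apply Lemma~\ref{cop} with
\[
m=1,\qquad A=Q_{j+1}Q_{j+2}/H_j,\qquad B=\epsilon_jQ_{j+1}Q_{j+2}.
\]
Pick one of its pairs $(a,b)$ uniformly and define $\zz_{j+1}$ by
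$\PP(\zz_{j+1})=a\PP(\zz_j)+b\PP'$. Then \eqref{eq:inv2} holds for $j+1$.

Put $\delta_j=Q_{j+1}^{-1}Q_{j+2}^{-2}$. Then $AB\asymp\rho_j/\delta_j$ and
$\rho_{j+1}=o(\delta_j)$. By \eqref{eq:pts}, all candidates are at distance
$\asymp\rho_j$ from $\zz_j$, and those on one line are $\gg\delta_j$ apart. Two
different lines meet at $\zz_j$ at an angle $\gg Q_{j+1}^{-2}$. So candidates on
different lines are $\gg\rho_jQ_{j+1}^{-2}\gg\delta_j$ apart, where we used
$5\tau+1<2\tau^2+\tau$.

The limit $\zz$ satisfies
$|\vv_j\cdot\zz^\ast|\le2X_j\nm{\zz-\zz_j}\ll\epsilon_j$. Since
$\zz_{j-1}\ne\zz_j$, the vectors $\vv_{j-1},\vv_j,\vv_{j+1}$ are independent. By
Lemma~\ref{lift} we may therefore take $E=\Gamma_3$ in Lemma~\ref{mass}, with
$\alpha=3\tau+1$, $\beta=2\tau^2+\tau$ and $\gamma=\tau-1$. The result is
\[
\dim_H(\Gamma_3)\ge1+\frac{2\tau^2-\tau-2}{(\tau-1)(3\tau+1)}
=1+\frac{52+15\sqrt{13}}{78+22\sqrt{13}}=\frac{17-\sqrt{13}}8 .
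\]

\subsection{Upper bounds: Reduction to the plane}\label{red}
Let $n\ge3$. Let $S$ be the set of totally irrational $\uz\in\R^2$ whose best
approximations satisfy $L_j\le KX_{j+1}^{-n}$ for some $K=K(\uz)$ and all $j$.

Given $\ux\in\Gamma_n$, choose a non-singular integer matrix $M$ whose first,
second and last rows generate a lattice containing a tail of $(\qq_j)$. By total
irrationality we can write $M\uxs=t\cdot(\uz,\ue,1)$ with $t\ne0$, and
$\uz\in\R^2$ is totally irrational. The coordinate vector $\uu_j\in\Z^3$ of
$\qq_j$ with respect to the three rows has $\nm{\uu_j}\ll X_j$ and
$|\uu_j\cdot\uz^\ast|=L_j/|t|$. By \eqref{eq:dir}, for each large $Q$ some
$\uu_j$ has $0<\nm{\hat\uu_j}\le Q$ and $|\uu_j\cdot\uz^\ast|\ll Q^{-n}$. Thus
$\uz\in S$.

There are countably many $M$, and each map $\ux\mapsto(\uz,\ue)$ is a
diffeomorphism of the open set $t\neq0$ onto its image. By (D1), it remains to
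show that
\begin{equation}\label{eq:goal}
\dim_P(S)\le1,\qquad
\dim_H(S)\le s:=\begin{cases}(9-\sqrt{13})/8,& n=3,\\ 2/n,& n\ge4.\end{cases}
\end{equation}

\begin{lemma}\label{chain}
For $\uz\in S$ there are lines $\vv_k$ of height $Y_k\ge2$ and rational points
$\zz_k$ with denominator $H_k$, $k\ge1$, such that $\zz_k$ lies on $\vv_k$ and on
$\vv_{k+1}$, and
\[
Y_k^n\ll H_k\le2Y_kY_{k+1},\qquad
\nm{\uz-\zz_k}\ll\rho_k:=H_k^{-1}Y_{k+1}^{1-n}.
\]
The implied constants depend only on $K$. Moreover $Y_{k+1}\ge Y_k^{3/2}$ and
$H_{k+1}\ge H_k$.
\end{lemma}

\begin{proof}
Let $\qq_j$ be the best approximations of $\uz$, and write
$\qq_j\times\qq_{j+1}=(\pp,h)\ne0$ with $\pp\in\Z^2$. The first two coordinates
of the identity
\[
(\qq_j\times\qq_{j+1})\times\uz^\ast
=(\qq_j\cdot\uz^\ast)\qq_{j+1}-(\qq_{j+1}\cdot\uz^\ast)\qq_j
\]
give $\nm{h\uz-\pp}\le2KX_{j+1}^{1-n}$. For large $j$ this forces $h\ne0$. So the
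lines $\qq_j,\qq_{j+1}$ meet at $\yy_j=\pp/h$, and
$H(\yy_j)\nm{\uz-\yy_j}\le2KX_{j+1}^{1-n}$.

The rational points $\yy_j$ tend to $\uz$, so $\yy_{j-1}\ne\yy_j$ infinitely
often. List the large indices where this happens as $j_1<j_2<\cdots$, and put
\[
\vv_k=\qq_{j_k},\qquad \zz_k=\yy_{j_k}=\yy_{j_{k+1}-1}.
\]
Then $\zz_k$ lies on $\vv_k$ and $\vv_{k+1}$, and $\nm{\uz-\zz_k}\le2K\rho_k$.
From \eqref{eq:lines} we get $H_k\le2Y_kY_{k+1}$. The distinct points
$\zz_{k-1},\zz_k$ lie on $\vv_k$, so \eqref{eq:pts} gives
\[
Y_k\le H_{k-1}H_k\nm{\zz_k-\zz_{k-1}}\ll H_kY_k^{1-n}+H_{k-1}Y_{k+1}^{1-n}.
\]
The last term is at most $2$, as $n\ge3$. Hence $H_k\gg Y_k^n$ for large $k$. It
follows that $Y_{k+1}\gg Y_k^2$ and $H_k/H_{k-1}\gg Y_k$. Discarding finitely
many terms completes the proof.
\end{proof}

\subsection{Upper bounds: Counting points and lines}
By (D1) it suffices to prove \eqref{eq:goal} for the set $E$ of those $\uz\in S$
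that have a given integer $K$ and given $\vv_1,\zz_1,\vv_2$.

The $k$-th \emph{type} of $\uz$ is the list $Y_1,H_1,\ldots,Y_k,H_k,Y_{k+1}$ with
each entry rounded down to a power of two. Let $R$ be its last entry. By
Lemma~\ref{chain}, all entries are $O(R^2)$, and $k\ll\log\log R$ for large $R$.
So there are only $R^{o(1)}$ types with last entry $R$. For the same reason every
factor $O(1)^k$ is $R^{o(1)}$, including those caused by rounding.

Fix a type and suppose that $\zz_i$ is known. By the angle estimate after
\eqref{eq:lines}, and since $H_i\le2Y_{i+1}^2$, the number of possible lines
$\vv_{i+1}$ is
\begin{equation}\label{eq:nl}
O(Y_{i+1}^2/H_i).
\end{equation}
For $i<k$, the candidates for $\zz_{i+1}$ on such a line lie within $O(\rho_i)$
of $\zz_i$, and are $\gg Y_{i+1}/H_{i+1}^2$ apart by \eqref{eq:pts}. Their number
is $O(H_{i+1}^2H_i^{-1}Y_{i+1}^{-n})$, this quantity being $\gg1$ by
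Lemma~\ref{chain}. In total there are $O((H_{i+1}/H_i)^2Y_{i+1}^{2-n})$
possibilities for $\zz_{i+1}$. The product over $i<k$ telescopes, so the number
of points $\zz_k$ belonging to the type is at most
\begin{equation}\label{eq:np}
R^{o(1)}N_k,\qquad N_k:=H_k^2\,(Y_1\cdots Y_k)^{2-n}.
\end{equation}

\emph{Packing dimension.} Let $0<r<\rho_1$. For $\uz\in E$ choose $k$ with
$\rho_{k+1}\le r<\rho_k$, so that $R\le1/r$. Then $\uz$ is within $O(r)$ of
$\zz_{k+1}$, which lies on a segment of $\vv_{k+1}$ of length $O(\rho_k)$ centred
at $\zz_k$. By \eqref{eq:nl} and \eqref{eq:np}, the points of one type are
covered by at most
\[
R^{o(1)}H_k^2\cdot\frac{Y_{k+1}^2}{H_k}\cdot\frac{\rho_k}{r}
=R^{o(1)}\frac{Y_{k+1}^{3-n}}{r}\le r^{-1-o(1)}
\]
balls of radius $r$. There are $r^{-o(1)}$ types, so $\dim_P(E)\le1$ by (D2).

\emph{Hausdorff dimension.} Let $0<\varepsilon<1$. We claim that every $\uz\in E$
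satisfies
\begin{equation}\label{eq:good}
N_k\rho_k^s\le Y_{k+1}^{\varepsilon}\qquad\text{for infinitely many }k.
\end{equation}
Granting this, take the balls of radius $O(\rho_k)$ around all points $\zz_k$
that occur with this inequality. By \eqref{eq:np} and $\rho_k\le R^{-2}$, for
given $R$ the $(s+\varepsilon)$-th powers of their radii add up to at most
$R^{-\varepsilon+o(1)}$. This is summable over the powers of two, and each point
of $E$ is covered with arbitrarily large $R$. So $\dim_H(E)\le s+\varepsilon$, as
required.

For $n\ge4$ we have $s=2/n$, and \eqref{eq:good} follows from
$H_k\le2Y_kY_{k+1}$, because
\[
N_k\rho_k^s\le H_k^{2-s}\,Y_k^{2-n}\,Y_{k+1}^{(1-n)s}
\le4\,Y_k^{4-n-s}\,Y_{k+1}^{2-ns}\le4 .
\]
For $n=3$ put $T_k=\log(Y_1\cdots Y_k)$. The same bound on $H_k$ gives
\[
\log(N_k\rho_k^s)\le(2s-1)T_k-(3s-2)T_{k+1}-(2-s)T_{k-1}+\log4 .
\]
The number $s$ lies in $(2/3,3/4)$ and solves $4(3s-2)(2-s)=(2s-1)^2$. So the
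inequality of arithmetic and geometric means yields
\[
\log(N_k\rho_k^s)\le(2s-1)\big(T_k-\sqrt{T_{k-1}T_{k+1}}\,\big)+\log4 .
\]
We have $T_{k-1}T_{k+1}\ge(1-\varepsilon)^2T_k^2$ for infinitely many $k$.
Otherwise the ratios $T_{k+1}/T_k$ would tend to $0$, although they exceed $1$.
Moreover $T_k\le2\log Y_{k+1}$, since $Y_{i+1}\ge Y_i^{3/2}$. For these $k$ the
right-hand side is therefore at most $2(2s-1)\varepsilon\log Y_{k+1}+\log4$. As
$2(2s-1)<1$, this proves \eqref{eq:good}, and with it Theorem~\ref{G}.

\begin{thebibliography}{99}

\bibitem{baker} R.~C. Baker, Singular $n$-tuples and Hausdorff dimension, I and
II, {\em Math. Proc. Cambridge Philos. Soc.} 81 (1977), 377--385, and 111 (1992),
577--584.

\bibitem{bcc} Y. Bugeaud, Y. Cheung, N. Chevallier, Hausdorff dimension and
uniform exponents in dimension two, {\em Math. Proc. Cambridge Philos. Soc.} 167
(2019), 249--284.

\bibitem{cheung} Y. Cheung, Hausdorff dimension of the set of singular pairs,
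{\em Ann. of Math.} 173 (2011), 127--167.

\bibitem{dfsu} T. Das, L. Fishman, D. Simmons, M. Urba\'nski, A variational
principle in the parametric geometry of numbers, {\em Adv. Math.} 437 (2024);
arXiv:1901.06602.

\bibitem{ds} H. Davenport, W.~M. Schmidt, Approximation to real numbers by
quadratic irrationals, {\em Acta Arith.} 13 (1967), 169--176.

\bibitem{fal1} K. Falconer, {\em Fractal Geometry: Mathematical Foundations and
Applications}, 2nd ed., Wiley, 2003.

\bibitem{fal2} K. Falconer, {\em Techniques in Fractal Geometry}, Wiley, 1997.

\bibitem{gm} O.~N. German, N.~G. Moshchevitin, Theorem on best Diophantine
approximations for linear forms, arXiv:0812.2455.

\bibitem{khint} A. Khintchine, \"Uber eine Klasse linearer diophantischer
Approximationen, {\em Rend. Circ. Mat. Palermo} 50 (1926), 170--195.

\bibitem{laurent} M. Laurent, Exponents of Diophantine approximation in dimension
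two, {\em Canad. J. Math.} 61 (2009), 165--189.

\bibitem{mosh} N.~G. Moshchevitin, Best Diophantine approximations: the
phenomenon of degenerate dimension, {\em London Math. Soc. Lecture Note Ser.} 338
(2007), 158--182.

\bibitem{ngm} N.~G. Moshchevitin, Khintchine's singular Diophantine systems and
their applications, {\em Russian Math. Surveys} 65 (2010), no.~3, 433--511.

\bibitem{S} J. Schleischitz, Metrical results on the geometry of best
approximations for a linear form, arXiv:2302.08403. Published in two parts:
I, {\em Acta Arith.} 213 (2024), 59--74; II, {\em Monatsh. Math.} 208 (2025),
129--153.

\end{thebibliography}

\end{document}
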